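\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathcal B}
\newcommand{\Kb}{\overline K}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bp}{\mathrm{Bir}(\mathbb P^2)}
\newcommand{\Jonq}{\mathrm{Jonq}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Aff}{\mathrm{Aff}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ord}{ord}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

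\title[Borel subgroups of the plane Cremona group: a short proof]{A short proof of the classification of Borel subgroups of the plane Cremona group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Furter and Hed\'en classified the Borel subgroups of the complex Cremona group $\bp$: apart from two special conjugacy classes, there is one class for each hyperelliptic curve of genus at least $1$. We give a short proof of their theorem which uses only the definition of the Zariski topology and textbook algebraic geometry. It needs no birational dynamics, no action on a hyperbolic space, and no classification of algebraic subgroups or of involutions. The main step produces, in any nontrivial closed connected solvable subgroup, an infinite commutative normal subgroup acting along the fibres of a rational fibration. The classification is then read off from the curve that this subgroup fixes.
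\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a complex linear algebraic group, the maximal closed connected solvable subgroups, called Borel subgroups, form a single conjugacy class. The same words define Borel subgroups in the complex Cremona group $\mathrm{Bir}(\p^n)$, once it is given the Zariski topology of Demazure and Serre \cite{Dem,Ser}. Popov showed that the triangular group $\B_n$ is one of them, and conjectured that for $n\ge5$ they are not all conjugate \cite{Pop17}. Furter and Hed\'en found that conjugacy already fails for $n=2$, and gave the complete list in that case \cite{FH}.

To state their result, put $K=\C(y)$ and $F=\C(x,y)$, and let $\Kb$ be an algebraic closure of $K$. We write elements $g\in\bp$ in the affine coordinates $x,y$; they act on $F$ by $g^*u=u\circ g$. Those which preserve $K$ form the Jonqui\`eres group, and we have
\[
\Jonq=\PGL_2(K)\rtimes\PGL_2(\C)\ \supseteq\ \Aff_1(K)\rtimes\Aff_1(\C)=\B_2 ,
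\]
where the first factors act on $x$ and the second on $y$. The action on $y$ is denoted by $\pr_2\colon\Jonq\to\PGL_2(\C)$. For a nonsquare $f\in K$, let $C_f$ be the curve $x^2=f(y)$, and set
\begin{align*}
\T_f&=\left\{\smat{a}{bf}{b}{a},\ (a,b)\in K^2\setminus\{(0,0)\}\right\}\subseteq\PGL_2(K),\\
\T_{1,2}&=\{(tx,t^2y),\ t\in\C^*\}.
\end{align*}
Genera, isomorphisms and automorphisms of curves always refer to their smooth projective models.

\begin{theorem}[Furter--Hed\'en]\label{main}
The following groups are Borel subgroups of $\bp$, and every Borel subgroup is conjugate to one of them:
\begin{enumerate}
\item $\B_2$;
\item $\T_y\rtimes\T_{1,2}$;
\item $\T_f$, where $f\in K$ is a nonsquare and $C_f$ has genus at least $1$.
\end{enumerate}
Groups of different types are not conjugate. Two groups $\T_{f_1},\T_{f_2}$ of type $(3)$ are conjugate if and only if $C_{f_1}$ and $C_{f_2}$ are isomorphic.
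\end{theorem}

We call the groups in this list the \emph{models}. The only complete earlier proof that we know of is the original one. The table shows what replaces each of its main ingredients.

\medskip
\begin{center}\small
\begin{tabular}{|p{2.3cm}|p{5.6cm}|p{3.3cm}|}
\hline
Step & In \cite{FH} & Here\\
\hline
Topology & Filtration by degree \cite{BF} & The definition\\
\hline
Reduction to $\Jonq$ & Urech's theorems on solvable and elliptic subgroups \cite{Ure}; maximal connected algebraic subgroups \cite{Ume} & An invariant function, then L\"uroth and Tsen\\
\hline
Subgroups of $\Jonq$ & Borel subgroups of $\PGL_2(K)$; normalisers; normal forms for actions of $\C^*$ and $(\C,+)$ & The fixed curve of a commutative normal subgroup\\
\hline
Maximality, conjugacy & Degree growth \cite{CD,DF}; classification of involutions \cite{BB} & One Laurent expansion\\
\hline
\end{tabular}
\end{center}
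\medskip

The closest later work is that of Regeta, Urech and van Santen \cite{RUS}. They prove that a connected solvable subgroup of $\mathrm{Bir}(\p^n)$ has derived length at most $2n$ and is conjugate into $\B_n$ in case of equality, and they deduce Popov's conjecture. Like them, we study the invariants of the last nontrivial derived subgroup and exploit the uncountability of $\C$. Our Lemma~\ref{dense} is a special case of their Rosenlicht theorem \cite[\S3]{RUS} (see \cite{Pop14} for automorphisms), and its proof is a condensed form of theirs. Invariant vector fields were used to study uncountable commutative subgroups of $\bp$ by D\'eserti \cite{Des}. The description of $\T_f$ by its fixed curve appears in \cite{BPV}, and is remarked on in \cite[\S7]{FH}. From \cite{FH} we keep the reduction to $\Jonq$ as a first goal, the use of the branch locus of $C_f$, and the routine arguments of Lemmas~\ref{formal} and~\ref{connected}.

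No result of these papers is assumed. Besides generalities on varieties, we use the following classical facts.
\begin{enumerate}[(A)]
\item A solvable subgroup of $\PGL_2(\C)$ has a finite orbit in $\p^1$. (Apply the Lie--Kolchin theorem to the neutral component of its closure.)
\item A field between $\C$ and $F$ of transcendence degree $1$ has the form $\C(w)$ (L\"uroth). A smooth projective geometrically connected curve of genus $0$ over $\C(w)$ is isomorphic to $\p^1$ (Tsen).
\item On a curve of positive genus, only finitely many automorphisms preserve a given divisor class of degree $n>0$. (In genus at least $2$ the automorphism group is finite. In genus $1$ the translations have finite index, and those preserving the class are $n$-torsion.)
\item Two morphisms of degree $2$ from a complex curve of positive genus to $\p^1$ differ by automorphisms of the source and the target \cite[IV.4.4 and IV.5.3]{Har}.
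\end{enumerate}

Section~\ref{sec:top} shows that a closed connected group has no nontrivial countable orbits on functions, vector fields or $1$-forms. Section~\ref{sec:jonq} conjugates a closed connected solvable group into $\Jonq$, in such a way that it has an infinite commutative normal subgroup inside $\PGL_2(K)$. This extra conclusion is what makes the rest short. After some computations in Section~\ref{sec:curves}, we conjugate the group into a model in Section~\ref{sec:into}. Section~\ref{sec:all} excludes strict inclusions between conjugates of models and concludes.

\section{The Zariski topology and countable orbits}\label{sec:top}

\begin{definition}
A \emph{family} is a map $\rho\colon V\to\bp$, $v\mapsto\rho_v$, where $V$ is an irreducible complex variety, such that $(v,p)\mapsto(v,\rho_v(p))$ is an isomorphism $U\to U'$ between open subsets of $V\times\p^2$ which project onto $V$. A subset of $\bp$ is \emph{closed} if its preimage under every family is closed.
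\end{definition}

We call a family \emph{pointed} if its image contains $\id$. Families can be restricted to irreducible closed subvarieties, and if $\rho,\sigma$ are families, so are $v\mapsto\rho_v^{-1}$ and $(v,w)\mapsto\rho_v\sigma_w$. Hence translations, inversion and the maps $g\mapsto[g,h]$ are continuous.

By a \emph{tensor} we mean a nonzero rational function, vector field or $1$-form on $\p^2$. The group $\bp$ acts on tensors by pull-back.

\begin{lemma}\label{closed}
The stabilisers of a tensor $\tau$ and of the line $\C\tau$ are closed. In particular $\{\id\}$, the common stabiliser of $x$ and $y$, is closed.
\end{lemma}

\begin{proof}
Let $\rho\colon V\to\bp$ be a family and let $v_0\in V$. For general $p\in\p^2$, the value $(\rho_v^*\tau)(p)$ depends regularly on $v$ near $v_0$. If $\rho_{v_0}^*\tau$ is not equal (resp.\ not proportional over $\C$) to $\tau$, this is detected by the values at two such points $p$. It therefore remains true near $v_0$.
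\end{proof}

\begin{lemma}\label{generate}
Let $G\subseteq\bp$ be a closed connected subgroup. If a subgroup $H\subseteq G$ contains the image of every pointed family in $G$, then $H=G$.
\end{lemma}

\begin{proof}
By translation, every family in $G$ has its image in one coset of $H$. So for any family $\rho$ in $\bp$, both $\rho^{-1}(H)$ and $\rho^{-1}(G\setminus H)$ are unions of irreducible components of the closed set $\rho^{-1}(G)$. Thus $H$ and $G\setminus H$ are closed.
\end{proof}

\begin{proposition}\label{countable}
Let $G\subseteq\bp$ be a closed connected subgroup and $\tau$ a tensor. If the $G$-orbit of $\tau$ (resp.\ of $\C\tau$) is at most countable, then $G$ fixes $\tau$ (resp.\ $\C\tau$). In particular, $G$ is trivial or uncountable.
\end{proposition}

\begin{proof}
Let $H$ be the stabiliser in $G$ and let $\rho\colon V\to G$ be a pointed family. The preimages of the cosets of $H$ partition $V$ into countably many closed subsets. An irreducible complex variety is not a countable union of proper closed subsets, so $\rho(V)\subseteq H$, and Lemma~\ref{generate} applies. For the last assertion take $\tau=x$ and $\tau=y$.
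\end{proof}

\begin{lemma}\label{formal}
\begin{enumerate}
\item The closure of a solvable (resp.\ commutative) subgroup of $\bp$ is a solvable (resp.\ commutative) subgroup.
\item A nontrivial closed connected solvable subgroup $G\subseteq\bp$ has a nontrivial closed connected commutative normal subgroup.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be a subgroup and $D(H)$ its derived group. Using continuity in one variable at a time, we see that $\overline H$ is a subgroup and that $D(\overline H)\subseteq\overline{D(H)}$. As $\{\id\}$ is closed, this gives (1).

If $H$ is connected, so is $D(H)$: its neutral component is a subgroup containing the connected sets $\{[g,h],\ g\in H\}$ for all $h\in H$. For (2), take the closure of the last nontrivial term of the derived series of $G$.
\end{proof}

\section{Closed connected solvable subgroups preserve a rational fibration}\label{sec:jonq}

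The next statement is the main step of the proof.

\begin{theorem}\label{jonq}
Every nontrivial closed connected solvable subgroup of $\bp$ is conjugate to a subgroup of $\Jonq$ which has an infinite commutative normal subgroup contained in $\PGL_2(K)$.
\end{theorem}

The fibration will come from the invariants of a commutative normal subgroup. Two lemmas deal with the case where the subgroup given by Lemma~\ref{formal} has only constant invariants.

\begin{lemma}\label{dense}
Let $A\subseteq\bp$ be a closed connected subgroup with $F^A=\C$. Then there is a family $\rho\colon V\to A$ such that the map $V\times\p^2\dashrightarrow\p^2\times\p^2$, $(v,p)\mapsto(p,\rho_v(p))$, is dominant.
\end{lemma}

\begin{proof}
For a pointed family $\rho$ in $A$, let $\Gamma_\rho$ be the closure of the image of this map. It is irreducible, and it is the closure of the union of the graphs of the $\rho_v$. Choose $\rho$ with $\dim\Gamma_\rho$ maximal, and suppose that $\Gamma_\rho\ne\p^2\times\p^2$. An equation of $\Gamma_\rho$ gives a relation
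\begin{equation}\label{relation}
\sum_{i=1}^r c_i\cdot(m_i\circ\rho_v)=0\qquad\text{for all }v\in V,
\end{equation}
with $c_i\in F^*$ and distinct monomials $m_i$ in $x,y$. Take such a relation with $r\geq 1$ minimal and $c_1=1$. Once denominators are cleared, it says that $\sum c_i(p)m_i(q)$ vanishes for $(p,q)\in\Gamma_\rho$.

Let $a$ be a member of a pointed family $\sigma$ in $A$. The product family satisfies $\Gamma_{\rho\sigma}\supseteq\Gamma_\rho$, hence $\Gamma_{\rho\sigma}=\Gamma_\rho$. So \eqref{relation} also holds with $\rho_v\circ a$ in place of $\rho_v$. Composing with $a^{-1}$ and subtracting \eqref{relation}, we get
\[
\sum_{i=2}^r(c_i\circ a^{-1}-c_i)\cdot(m_i\circ\rho_v)=0\qquad\text{for all }v\in V.
\]
By minimality, $a$ fixes every $c_i$. Lemma~\ref{generate} now gives $c_i\in F^A=\C$. For $\rho_v=\id$, relation \eqref{relation} contradicts the linear independence of the $m_i$.
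\end{proof}

The decomposition below is classical; see \cite[Theorem~3.1]{CCW} for this argument and further references.

\begin{lemma}\label{forms}
Every closed rational $1$-form on $\p^2$ can be written
\[
\omega=dh+\sum_j\lambda_j\,\frac{du_j}{u_j},
\]
with $h\in F$, $u_j\in F^*$, and $\lambda_j\in\C$ linearly independent over $\Q$. Any $g\in\bp$ which fixes $\omega$ fixes each $du_j/u_j$.
\end{lemma}

\begin{proof}
Write $\omega=P\,dx+Q\,dy$. Partial fractions in $x$ give
\[
P=\partial_xh+\sum_\alpha\frac{c_\alpha}{x-\alpha},\qquad h\in F,\quad \alpha,c_\alpha\in\Kb .
\]
The residue of $\partial_yP$ at $x=\alpha$ is $\partial_yc_\alpha$. Since $\partial_yP=\partial_xQ$ has no residues, $c_\alpha\in\C$. In particular, poles conjugate over $K$ have the same $c_\alpha$. So the sum above equals $\sum\lambda_j\,\partial_xu_j/u_j$, where $\lambda_j\in\C$ and the $u_j\in K[x]$ are the minimal polynomials of the $\alpha$. The remainder $\omega-dh-\sum\lambda_j\,du_j/u_j$ is a closed form $R\,dy$, so $R\in K$, and we expand it in partial fractions in $y$. Finally, we regroup the logarithmic terms along a $\Z$-basis of the group generated by their coefficients.

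Suppose that $g^*\omega=\omega$. The residue of $g^*\omega-\omega$ along an irreducible curve $Z\subseteq\p^2$ is $\sum\lambda_j\ord_Z(g^*u_j/u_j)$. All these orders therefore vanish, and each $g^*u_j/u_j$ is constant.
\end{proof}

\begin{proposition}\label{invariant}
A nontrivial closed connected solvable subgroup $G\subseteq\bp$ has an uncountable commutative normal subgroup $N$ with $F^N\ne\C$.
\end{proposition}

\begin{proof}
Let $A\triangleleft G$ be given by Lemma~\ref{formal}(2). It is uncountable by Proposition~\ref{countable}, so we may assume that $F^A=\C$. Let $\rho\colon V\to A$ be given by Lemma~\ref{dense}.

\smallskip
\emph{Step 1. The $A$-invariant rational $1$-forms are closed and form a $2$-dimensional complex vector space $\Omega$.}

By generic smoothness, for some $p_0$ the map $v\mapsto\rho_v(p_0)$ has rank $2$ at a smooth point $v_0\in V$. After translating $\rho$ we may assume that $\rho_{v_0}=\id$. Differentiating $\rho_v(p)$ at $v_0$ in two suitable directions gives rational vector fields $\delta_1,\delta_2$ which are independent at $p_0$, hence independent over $F$. They are $A$-invariant because $A$ commutes with every $\rho_v$. Differentiating $\rho_v^*\delta_2=\delta_2$ at $v_0$ gives $[\delta_1,\delta_2]=0$. The dual forms $\omega_1,\omega_2$ are thus closed and $A$-invariant. The coefficients of any $A$-invariant form in this basis lie in $F^A=\C$.

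\smallskip
\emph{Step 2. There is a nonconstant $u\in F$ such that $G$ preserves $\C(u)$, and $A$ acts on $u$ either by multiplications by constants or by translations.}

As $A$ is normal, $G$ acts on $\Omega$. Suppose first that $\Omega$ contains a nonzero form $du/u$. The divisor of $u$ determines this form and is supported on the polar curves of $\omega_1$ and $\omega_2$. So $\Omega$ contains only countably many forms of this kind. They are permuted by $G$, hence fixed by Proposition~\ref{countable}. Thus $g^*u\in\C^*u$ for all $g\in G$.

Otherwise, all forms in $\Omega$ are exact by Lemma~\ref{forms}. By (A), the group $G$ has a finite orbit in $\p(\Omega)$, so it preserves a line $\C\,du\subseteq\Omega$ by Proposition~\ref{countable}. Then $g^*u\in\C^*u+\C$ for $g\in G$, and $a^*u\in u+\C$ for $a\in A$.

\smallskip
\emph{Step 3. The group $N=\{a\in A,\ a^*u=u\}$ has the required properties.}

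It is normal in $G$, being the intersection of $A$ with the kernel of the action on $\C(u)$. Fix a general point $p$. By Step~2, for $a\in A$ the function $a^*u$ is determined by its value at $p$. The map $v\mapsto\rho_v(p)$ is dominant, so its image contains a dense open set, and hence uncountably many points at which $u$ is regular and takes one and the same value. This gives uncountably many elements $a\in A$ with the same $a^*u$. They lie in a single coset of $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{jonq}]
Let $G$ be the group and let $N$ be given by Proposition~\ref{invariant}. Since $N$ is infinite, $F$ is not finite over $F^N$, so $F^N$ has transcendence degree $1$. Its algebraic closure $E$ in $F$ is preserved by $G$, and $E=\C(w)$ by (B). As $E/F^N$ is finite, the elements of $N$ which fix $w$ form a subgroup of finite index, still normal in $G$. We replace $N$ by this subgroup.

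Let $X\to\p^2$ be a sequence of blow-ups making $w\colon X\to\p^1$ a morphism. The generic fibre $Y$ is a smooth projective curve over $E$ with function field $F$. It is geometrically connected, because $E$ is algebraically closed in $F$, and $N$ acts faithfully on it. The group $\Pic(Y)$ is countable, being a quotient of the finitely generated group $\Pic(X)$. As $N$ is uncountable, the class of a closed point of $Y$ has infinite stabiliser in $N$. By (C) the genus of $Y$ is $0$, and by (B) we have $F=\C(w',w)$ for some $w'$. Conjugation by $(w',w)\in\bp$ sends $G$ into $\Jonq$ and $N$ into $\PGL_2(K)$.
\end{proof}

\section{The curves $C_f$ and the groups $\T_f$}\label{sec:curves}

Call an irreducible curve in $\p^1\times\p^1$ \emph{horizontal} if $y$ is not constant on it. Its \emph{degree} is the degree of its projection to the $y$-line. Horizontal curves of degree $d$ correspond to Galois orbits of $d$ points in $\p^1(\Kb)$. For instance, the curve $C_\infty=\{x=\infty\}$ corresponds to $\{\infty\}$, and $C_f$ to $\{\pm\sqrt f\}$.

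An element $g\in\Jonq$ is an isomorphism between the complements of finitely many fibres of $y$. So it maps each horizontal curve $C$ birationally onto a horizontal curve $g(C)$ of the same degree. Let $\Fix(C)\subseteq\Jonq$ be the group of elements inducing the identity on $C$. Then $g\Fix(C)g^{-1}=\Fix(g(C))$.

\begin{lemma}\label{fix}
We have $\Fix(C_\infty)=\Aff_1(K)$ and $\Fix(C_f)=\T_f$.
\end{lemma}

\begin{proof}
An element of $\Fix(C)$ fixes $y$, so it is a matrix $\smat\alpha\beta\gamma\delta\in\PGL_2(K)$. Such a matrix fixes $\infty$ exactly when $\gamma=0$. It fixes $\pm\sqrt f$ exactly when $\gamma f-\beta\pm(\delta-\alpha)\sqrt f=0$, that is, when $\beta=\gamma f$ and $\delta=\alpha$.
\end{proof}

Over $\Kb$ the group $\T_f$ is diagonal. In the coordinate $z=(x-\sqrt f)/(x+\sqrt f)$, the element $\smat{a}{bf}{b}{a}$ becomes
\begin{equation}\label{diagonal}
z\longmapsto\lambda z,\qquad\lambda=\frac{a-b\sqrt f}{a+b\sqrt f}.
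\end{equation}
In particular, $\T_f$ fixes the vector field $(x^2-f)\,\partial_x=2\sqrt f\,z\,\partial_z$.

Let $S_f\subseteq\p^1$ be the set of points where $f$ has odd order. It is the branch locus of the double cover $y\colon C_f\to\p^1$, so $|S_f|=2\,\mathrm{genus}(C_f)+2$.

\begin{lemma}\label{branch}
If some $\mu\in\PGL_2(\C)$ maps $S_{f_1}$ onto $S_{f_2}$, then some element of $\Jonq$ maps $C_{f_1}$ to $C_{f_2}$, and therefore conjugates $\T_{f_1}$ to $\T_{f_2}$.
\end{lemma}

\begin{proof}
The function $(f_2\circ\mu)/f_1$ has even order everywhere, so it equals $c^2$ for some $c\in K^*$. Take $(c(y)x,\mu(y))$.
\end{proof}

\section{Closed connected solvable subgroups are conjugate into the models}\label{sec:into}

\begin{theorem}\label{into}
Every closed connected solvable subgroup $G\subseteq\bp$ is conjugate to a subgroup of a model.
\end{theorem}

\begin{proof}
By Theorem~\ref{jonq} we may assume that $G\subseteq\Jonq$ and that $G$ has an infinite commutative normal subgroup $N\subseteq\PGL_2(K)$. We first note that
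\begin{equation}\label{base}
\text{every finite orbit of $\pr_2(G)$ in $\p^1$ is a single point.}
\end{equation}
Indeed, the points $s\in\p^1$ correspond equivariantly to the lines $\C\,dy/(y-s)^2$, with $\C\,dy$ for $s=\infty$, and Proposition~\ref{countable} applies to these lines.

Let $\Sigma\subseteq\p^1(\Kb)$ be the fixed point set of a nontrivial element of $N$. It has one or two points and is preserved by $N$. If an element of $N$ exchanged two points of $\Sigma$, it would conjugate every homography $z\mapsto\lambda z$ fixing both points to its inverse, and commutativity would force $|N|\le4$. So $\Sigma$ is the fixed point set of the whole group $N$. Since $N$ is normal, $G$ permutes the horizontal curves corresponding to $\Sigma$. These are either one or two curves of degree $1$, or a single curve of degree $2$.

\smallskip
\emph{Case 1: degree $1$.} After conjugation in $\PGL_2(K)$, we have $\Sigma=\{\infty\}$ or $\Sigma=\{0,\infty\}$. In the latter case each element of $G$ has the form $(a(y)x^{\pm1},\mu(y))$ and sends $x\,\partial_x$ to $\pm x\,\partial_x$. By Proposition~\ref{countable} the sign is always $+$. So in both cases $G\subseteq\Aff_1(K)\rtimes\PGL_2(\C)$. By (A) and \eqref{base}, the group $\pr_2(G)$ fixes a point. Moving this point to $\infty$, we get $G\subseteq\B_2$.

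\smallskip
In degree $2$, completing the square lets us assume that $G$ preserves a curve $C_f$. Then $\pr_2(G)$ preserves the branch locus $S_f$, and fixes it pointwise by \eqref{base}.

\smallskip
\emph{Case 2: degree $2$ and genus $0$.} By Lemma~\ref{branch} we may assume that $f=y$, so that $S_f=\{0,\infty\}$. Each $g\in G$ then multiplies $y$ by a constant. Hence it acts on the parabola $y=x^2$ by $x\mapsto tx$ for some $t\in\C^*$, just as $(tx,t^2y)$ does. Lemma~\ref{fix} gives $G\subseteq\T_y\rtimes\T_{1,2}$.

\smallskip
\emph{Case 3: degree $2$ and positive genus.} Here $|S_f|\ge4$, so $\pr_2(G)$ is trivial. Each element of $G$ fixes or exchanges $\pm\sqrt f$, whence $G\subseteq\T_f\cup(-x,y)\,\T_f$. The elements of the second coset send $(x^2-f)\,\partial_x$ to its negative, while those of $\T_f$ fix it. Proposition~\ref{countable} gives $G\subseteq\T_f$.
\end{proof}

\section{The models are the Borel subgroups of $\bp$}\label{sec:all}

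Each model $M$ preserves a horizontal curve $C_M$ and contains $\Fix(C_M)$, by Lemma~\ref{fix}. The quotient $M/\Fix(C_M)$ is a connected algebraic group of automorphisms of $C_M$:

\medskip
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$M$ & $C_M$ & Degree & Genus & $M/\Fix(C_M)$\\
\hline
$\B_2$ & $C_\infty$ & $1$ & $0$ & $\Aff_1(\C)$\\
\hline
$\T_y\rtimes\T_{1,2}$ & $C_y$ & $2$ & $0$ & $\C^*$\\
\hline
$\T_f$ & $C_f$ & $2$ & $\ge1$ & $\{1\}$\\
\hline
\end{tabular}
\end{center}
\medskip

\begin{lemma}\label{connected}
The models are connected and solvable.
\end{lemma}

\begin{proof}
Solvability is clear. The group $\Fix(C_M)$ consists of the invertible elements, modulo scalars, of a $K$-algebra of $2\times2$ matrices. Represent one of them by a matrix $P$ with entries in $\C[y]$. The matrices $(1-s)I+sP$, for the cofinite set of $s\in\C$ at which the determinant is nonzero in $\C[y]$, form a family in $\Fix(C_M)$ joining $\id$ to $P$. So $\Fix(C_M)$ is connected. The group $M$ is generated by $\Fix(C_M)$ and one of the connected groups $\Aff_1(\C)$, $\T_{1,2}$, $\{\id\}$.
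\end{proof}

\begin{proposition}\label{rigid}
Let $M,M'$ be models and let $\varphi\in\bp$ satisfy $\varphi M\varphi^{-1}\subseteq M'$. Then $\varphi\in\Jonq$ and $\varphi(C_M)=C_{M'}$. Moreover, $M$ and $M'$ have the same type, and $\varphi M\varphi^{-1}=M'$.
\end{proposition}

\begin{proof}
The group $M$ contains an element $t\in\PGL_2(K)$ which reads $z\mapsto\lambda z$, with $\lambda\in\Kb\setminus\C$, in some coordinate $z$ of $\p^1$ over $\Kb$. For $\B_2$ take $t=(yx,y)$. If $C_M=C_f$, take $a=b=1$ in \eqref{diagonal}.

Put $u=\varphi^*y$. All elements of $M'$ act on $y$ by affine maps, so $t^*u=\alpha u+\beta$ with $\alpha,\beta\in\C$. Expanding $u=\sum u_nz^n$ in $\Kb((z))$, we find
\[
(\lambda^n-\alpha)\,u_n=0\qquad\text{for all }n\ne0 .
\]
As $\lambda^n\notin\C$, this gives $u=u_0\in\Kb\cap F=K$. The field $\C(u)=\varphi^*K$ is algebraically closed in $F$, so it equals $K$. Thus $\varphi\in\Jonq$.

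Next, $C_M$ is the only horizontal curve preserved by $M$. Indeed, if $M=\B_2$, the only point of $\p^1(\Kb)$ with finite orbit under $(x+1,y)$ is $\infty$. In the other cases, the only points with finite orbit under $t$ are $\pm\sqrt f$. Since $M$ preserves $\varphi^{-1}(C_{M'})$, we get $\varphi(C_M)=C_{M'}$. These two curves have the same degree and genus, so $M$ and $M'$ have the same type.

Finally, $\varphi$ conjugates $\Fix(C_M)$ onto $\Fix(C_{M'})$, and the induced isomorphism of curves conjugates $M/\Fix(C_M)$ into $M'/\Fix(C_{M'})$. These are connected algebraic groups of the same dimension, so this inclusion is an equality. Hence $\varphi M\varphi^{-1}=M'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $M$ be a model and let $G$ be a closed connected solvable subgroup containing it. By Theorem~\ref{into}, there are $\varphi\in\bp$ and a model $M'$ with
\[
\varphi M\varphi^{-1}\subseteq\varphi G\varphi^{-1}\subseteq M'.
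\]
Proposition~\ref{rigid} gives $G=M$. By Lemmas~\ref{formal}(1) and~\ref{connected} this applies in particular to $G=\overline M$. So $M$ is closed, and it is a Borel subgroup. Conversely, a Borel subgroup is contained in a conjugate of a model by Theorem~\ref{into}, and equals it by maximality.

By Proposition~\ref{rigid}, conjugate models have the same type and isomorphic curves $C_M$. If $C_{f_1}$ and $C_{f_2}$ are isomorphic and of positive genus, then by (D) some element of $\PGL_2(\C)$ maps $S_{f_1}$ onto $S_{f_2}$. Lemma~\ref{branch} shows that $\T_{f_1}$ and $\T_{f_2}$ are conjugate.
\end{proof}

\begin{remark}
Two complements proved in \cite{FH} also follow. First, every closed connected solvable subgroup of $\bp$ lies in a Borel subgroup, by Theorem~\ref{into}. Second, the largest algebraic tori in the three types of models have dimensions $2$, $1$ and $0$. The diagonal torus and $\T_{1,2}$ give the lower bounds. For the upper bounds, a torus of dimension $r$ contains $(\Z/3\Z)^r$, whereas the finite subgroups of $\Aff_1(K)$, $\Aff_1(\C)$ and $\C^*$ are cyclic and $\T_f$ has no element of order $3$. Indeed, Galois conjugation inverts the multiplier $\lambda$ in \eqref{diagonal}, so a constant multiplier is $\pm1$.
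\end{remark}

\end{document}
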